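\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{General solution of the boundary condition for radiating stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the general local solution of the nonlinear equation that matches an accelerating, expanding and shearing star to the Vaidya exterior. The solution contains two arbitrary functions of two variables and requires no integration. It holds in every dimension from four upwards, with electric charge and a cosmological constant. In suitable coordinates the equation is also linear. This gives all shear-free, expansion-free and Euclidean models by quadratures, as well as all neutral models with a linear equation of state for the radial pressure. A solution that is analytic at a regular centre cannot radiate, but smooth radiating solutions exist that have a regular centre and obey the energy conditions.\\ \\
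\emph{Keywords}: Junction conditions; generating functions; radiating stars
\end{abstract}

\maketitle

\section{Introduction}

A spherical star that loses energy through a heat flux is surrounded by the Vaidya spacetime \cite{vaidya}. Santos \cite{santos} showed that matching the two regions requires the radial pressure to equal the heat flux at the surface. In terms of the gravitational potentials this is a nonlinear partial differential equation, and exact models of dissipative collapse depend on solving it.

The equation is of Riccati type in one potential. Particular solutions with acceleration and shear were found by restricting its coefficients \cite{thiru}, by the Euclidean assumption \cite{herrera,gov1,gov2}, and by Lie symmetries \cite{abebe,mohanlal}. Ivanov \cite{ivo1} simplified the equation with his horizon function and integrated it when one of the new coefficients vanishes. For geodesic motion he obtained all solutions from a generating function \cite{ivo2}, and he later added charge \cite{ivo3}. Maharaj, Tiwari, Mohanlal and Narain \cite{mtmn} applied a symmetry reduction to Ivanov's equation and found four families, each with a free function of one similarity variable. Later work generalized the horizon function and produced further families with charge, a cosmological constant, higher dimensions or a linear equation of state \cite{mahomed,naidoo1,naidoo2}. The temporal equation of a conformally flat model has been solved in general \cite{palia}. For the full equation, recent treatments still impose auxiliary conditions, both with shear \cite{khalid} and without it \cite{zitha}. We know of no general solution for an accelerating fluid.

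In this paper we give that solution. Our starting point is Ivanov's observation \cite{ivo2} that, for geodesic motion, the areal radius enters algebraically once the horizon function is multiplied by it. We show that this extends to every accelerating flow if the lapse is included in the product and is regarded as a function of time and areal radius. We also find three coordinate systems in which the problem is a linear ordinary differential equation. These coordinates are known \cite{hm,ggmp,ori,magli}; the linearization of the radiating boundary condition in them appears to be new. None of this solves an arbitrary Riccati equation. The coefficients here contain free functions, and we change the choice of which functions are free.

The model is set up in Sect.~\ref{model}, and Sect.~\ref{analysis} puts its equations in a form independent of coordinates. The general solution is derived in Sect.~\ref{general}. In Sect.~\ref{new} we impose kinematical conditions and an equation of state. The centre is studied in Sect.~\ref{centre}. Earlier solutions are identified in Sect.~\ref{known}, and Sect.~\ref{discussion} discusses the scope of the results.

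\section{The model}\label{model}

We work in $n+2$ dimensions, $n\geq2$, with the comoving line element
\begin{equation}\label{metric}
ds^2=-A^2dt^2+B^2dr^2+Y^2d\Omega_n^2 .
\end{equation}
The potentials are smooth functions of $t$ and $r$, with $AB\neq0$ and $Y>0$. Dots and primes denote derivatives in these coordinates. Statements about solutions are local unless a domain is specified. The fluid velocity is $e_0=A^{-1}\partial_t$ and the outward unit vector is $e_1=B^{-1}\partial_r$. We write
\begin{equation}\label{defs}
U=\frac{\dot Y}{A},\qquad \Gamma=\frac{Y'}{B},\qquad a=\frac{A'}{AB},\qquad b=\frac{\dot B}{AB},
\end{equation}
and
\begin{equation}\label{H}
H=\Gamma+U,\qquad f=\Gamma^2-U^2=H^2-2HU .
\end{equation}
Here $H$ is the horizon function of \cite{ivo1}.

The fluid has density $\mu$, pressures $p_\parallel$ and $p_\perp$, and heat flux $q\,e_1$. The enclosed charge $Q(r)$ is normalized so that the electric energy density is $Q^2/Y^{2n}$. With cosmological constant $\Lambda$ and $\lambda=\Lambda+Q^2/Y^{2n}$, the field equations read
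\begin{subequations}\label{field}
\begin{eqnarray}
\mu+\lambda&=&-\frac nY\,(e_1\Gamma-bU)+\frac{n(n-1)}{2Y^2}(1-f),\\
p_\parallel-\lambda&=&-\frac nY\,(e_0U-a\Gamma)-\frac{n(n-1)}{2Y^2}(1-f),\label{fieldp}\\
q&=&\frac nY\,(e_0\Gamma-aU)=\frac nY\,(e_1U-b\Gamma).\label{fieldq}
\end{eqnarray}
\end{subequations}
The angular field equation defines $p_\perp$.

The exterior is the outgoing Vaidya metric with the same $\Lambda$ and the total charge of the star. The condition for matching across a comoving sphere $\Sigma$ is $(p_\parallel)_\Sigma=(q)_\Sigma$ \cite{santos,naidoo2}. Subtracting \eqref{fieldp} from \eqref{fieldq} gives the identity
\begin{equation}\label{identity}
\frac Yn\,(q-p_\parallel)=e_0H-aH+\frac{V-(n-1)f}{2Y},\qquad V(r,Y)=n-1-\frac2n\,Y^2\lambda .
\end{equation}
The equation to be solved is therefore
\begin{equation}\label{bc}
e_0H-aH+\frac{V-(n-1)f}{2Y}=0 .
\end{equation}
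For $n=2$ and $\lambda=0$, multiplication by $2A^3B^2Y$ turns it into equation (6) of \cite{mtmn}. The cases $Y'=B$ and $\dot Y=A$ were set apart in that paper, but \eqref{identity} shows that the horizon function applies to them too.

As in \cite{abebe,mtmn}, we treat \eqref{bc} as a partial differential equation on an open set, so that any comoving sphere may serve as the surface. Interiors that satisfy it only on $\Sigma$ are obtained at the end of Sect.~\ref{centre}.

\section{Analysis}\label{analysis}

The coframe $\theta^0=A\,dt$, $\theta^1=B\,dr$ satisfies
\begin{equation}\label{structure}
dY=U\theta^0+\Gamma\theta^1,\qquad d\theta^0=-a\,\theta^0\wedge\theta^1,\qquad d\theta^1=b\,\theta^0\wedge\theta^1 .
\end{equation}
Hence \eqref{bc} is equivalent to
\begin{equation}\label{form}
H\,d\theta^0+dH\wedge\theta^1+\frac{V-(n-1)f}{2Y}\,\theta^0\wedge\theta^1=0 .
\end{equation}
A nonvanishing one-form in two dimensions has a local integrating factor, so every coframe can be written as $(A\,dt,B\,dr)$. We may therefore solve \eqref{form} in any coordinates.

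Two more identities will be needed for the equation of state. Differentiating $f=\Gamma^2-U^2$ and eliminating the derivatives of $U$ and $\Gamma$ with \eqref{field}, we find
\begin{subequations}
\begin{eqnarray}
e_0f&=&\frac{2Y}{n}\left[(p_\parallel-\lambda)U+q\Gamma\right]+\frac{(n-1)(1-f)}{Y}\,U,\\
e_1f&=&-\frac{2Y}{n}\left[(\mu+\lambda)\Gamma+qU\right]+\frac{(n-1)(1-f)}{Y}\,\Gamma .
\end{eqnarray}
\end{subequations}
For $Q=0$ define the mass $m$ by
\begin{equation}\label{mass}
f=1-\frac{2m}{Y^{n-1}}-\frac{2\Lambda Y^2}{n(n+1)} .
\end{equation}
The two derivatives of $f$ then give the Misner--Sharp relation \cite{ms}
\begin{equation}\label{dm}
\frac{n}{Y^n}\,dm=(\mu\Gamma+qU)\,\theta^1-(p_\parallel U+q\Gamma)\,\theta^0 .
\end{equation}

Where $H\neq0$ put $\omega=(\theta^0-\theta^1)/H$. Then
\begin{equation}\label{coframe}
\theta^0=\frac{dY}{H}+\Gamma\omega,\qquad \theta^1=\frac{dY}{H}-U\omega,\qquad
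\Gamma=\frac{H^2+f}{2H},\qquad U=\frac{H^2-f}{2H},
\end{equation}
and the metric takes Bondi's form \cite{bondi}
\begin{equation}\label{bondi}
ds^2=-f\omega^2-2\omega\,dY+Y^2d\Omega_n^2 .
\end{equation}
From \eqref{structure} we have $dY\wedge\omega=-\theta^0\wedge\theta^1$ and
\[
d\omega=H^{-2}\left[(e_0+e_1)H-(a+b)H\right]\theta^0\wedge\theta^1 .
\]
By \eqref{field}, using each expression for $q$ once, the bracket equals $-Y(\mu+p_\parallel-2q)/n$. Thus
\begin{equation}\label{domega}
d\omega=\frac{Y}{nH^2}\,(\mu+p_\parallel-2q)\,dY\wedge\omega .
\end{equation}
The linear map from $(\mu,p_\parallel,q)$ to $(\mu\Gamma+qU,\ p_\parallel U+q\Gamma,\ \mu+p_\parallel-2q)$ has determinant $-H^2$. So \eqref{dm} and \eqref{domega} determine $\mu$, $p_\parallel$ and $q$ uniquely.

\section{The general solution}\label{general}

\subsection{Solution without integration: $Y'\neq0$}

When $Y'\neq0$ the functions $t$ and $Y$ are independent, so there is no loss in writing $A=F(t,Y)$. Then
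\begin{equation}\label{chain}
a=(H-U)\frac{F_Y}{F},\qquad \frac{e_0A}{A}=\frac{F_t}{F^2}+U\frac{F_Y}{F}.
\end{equation}
We introduce
\begin{equation}\label{W}
W(t,r)=Y^{n-1}AH .
\end{equation}
Its derivative at fixed $r$ is
\begin{equation}\label{Wdot}
\dot W=\frac{F_t}{F}W+Y^{n-1}F^2\left[e_0H+HU\left(\frac{F_Y}{F}+\frac{n-1}{Y}\right)\right].
\end{equation}
On the other hand, \eqref{H} and \eqref{chain} turn \eqref{bc} into
\begin{equation}\label{bc2}
e_0H+HU\left(\frac{F_Y}{F}+\frac{n-1}{Y}\right)=\left(\frac{F_Y}{F}+\frac{n-1}{2Y}\right)H^2-\frac{V}{2Y}.
\end{equation}
The left side is the bracket in \eqref{Wdot}. The boundary condition is therefore equivalent to
\begin{equation}\label{finite}
\dot W=\frac{F_t}{F}\,W+\left(\frac{F_Y}{F}+\frac{n-1}{2Y}\right)\frac{W^2}{Y^{n-1}}-\frac12\,Y^{n-2}F^2\,V(r,Y).
\end{equation}
No derivative of $Y$ occurs here. Once the functions $F(t,Y)$ and $W(t,r)$ are chosen, \eqref{finite} is a finite equation for the value of $Y$ at each point $(t,r)$.

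Conversely, take a smooth positive root $Y(t,r)$ with
\begin{equation}\label{open}
Y'\neq0,\qquad W\neq Y^{n-1}\dot Y,
\end{equation}
and set
\begin{equation}\label{potentials}
A=F(t,Y),\qquad B=\frac{Y^{n-1}F(t,Y)\,Y'}{W-Y^{n-1}\dot Y}.
\end{equation}
These potentials have $Y'/B+\dot Y/A=W/(Y^{n-1}F)$. So \eqref{W} holds, and \eqref{finite} gives \eqref{bc}. We have proved our main result.

\begin{theorem}\label{t1}
Choose any smooth functions $F(t,Y)\neq0$ and $W(t,r)$. Every smooth positive root $Y$ of \eqref{finite} that satisfies \eqref{open} gives a solution \eqref{potentials} of the boundary condition \eqref{bc}. Every solution with $Y'\neq0$ is locally of this form.
\end{theorem}

By the implicit function theorem, a simple root and the inequalities \eqref{open} persist under all $C^2$-small changes of $F$ and $W$. The two generating functions thus obey no differential constraint. Explicit simple roots are given in Sect.~\ref{power}.

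\subsection{Linear form in retarded time: $H\neq0$}

Write $\theta^0-\theta^1=N\,dv$. Then $(v,r)$ are the coordinates of Hernandez and Misner \cite{hm}, in which
\begin{equation}\label{nullmetric}
ds^2=-N^2dv^2-2NB\,dv\,dr+Y^2d\Omega_n^2,\qquad e_0=N^{-1}\partial_v .
\end{equation}
Subscripts denote derivatives in the coordinates in use. From $\theta^0=N\,dv+B\,dr$ and $\theta^1=B\,dr$ we get $U=Y_v/N$ and $H=Y_r/B$. The coefficient of $dv\wedge dr$ in \eqref{form} gives
\[
H(B_v-N_r)+BH_v+(n-1)\frac{Y_rY_v}{Y}+\frac{V-(n-1)H^2}{2Y}\,NB=0 .
\]
Since $HB_v+BH_v=Y_{rv}$, this is
\begin{equation}\label{linN}
N_r-\frac{VB^2-(n-1)Y_r^2}{2YY_r}\,N=B\,\partial_v\ln\left|Y^{n-1}Y_r\right| .
\end{equation}
The equation is linear in $N$, with solution
\begin{subequations}\label{solN}
\begin{eqnarray}
N&=&\frac1I\left(N_0(v)+\int IB\,\partial_v\ln\left|Y^{n-1}Y_r\right|dr\right),\\
I&=&Y^{(n-1)/2}\exp\left(-\int\frac{VB^2}{2YY_r}\,dr\right).
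\end{eqnarray}
\end{subequations}
Each step is reversible, which proves the following.

\begin{theorem}\label{t2}
The solutions of \eqref{bc} with $H\neq0$ are locally exactly the metrics \eqref{nullmetric} with $N$ given by \eqref{solN}. The functions $B(v,r)$, $Y(v,r)>0$ and $N_0(v)$ are arbitrary, subject to $NBY_r\neq0$.
\end{theorem}

If $Y'=0$ and $dY\neq0$ at a point, then $H=U\neq0$ there. Theorems \ref{t1} and \ref{t2} therefore cover every point with $dY\neq0$. If $Y$ is constant on an open set, then \eqref{bc} reduces to $V=0$ and leaves $A$ and $B$ free.

\subsection{Linear form in the areal radius: $U\Gamma H\neq0$}

When $U\neq0$ we can use $(r,Y)$ as coordinates, as Giamb\`o et al.\ \cite{ggmp} did for matter without heat flux. With $C=\Gamma B/U$ the coframe is
\begin{equation}\label{areal}
\theta^0=\frac{dY}{U}-C\,dr,\qquad \theta^1=\frac{UC}{\Gamma}\,dr .
\end{equation}
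The coefficient of $dY\wedge dr$ in \eqref{form} gives
\[
H\left(\frac{U_r}{U^2}-C_Y\right)+\frac{C}{\Gamma}\left(UH_Y+\frac{V-(n-1)f}{2Y}\right)=0 .
\]
This is linear in $C$:
\begin{equation}\label{linC}
C_Y-LC=\frac{U_r}{U^2},\qquad L=\frac{2YUH_Y+V-(n-1)f}{2Y\Gamma H}.
\end{equation}
Integrating at fixed $r$ gives
\begin{equation}\label{solC}
C=e^{\int L\,dY}\left(C_0(r)+\int e^{-\int L\,dY}\,\frac{U_r}{U^2}\,dY\right).
\end{equation}
Any coframe \eqref{areal} satisfies $dY=U\theta^0+\Gamma\theta^1$, so $U$ and $\Gamma$ may be prescribed freely.

\begin{theorem}\label{t3}
The solutions of \eqref{bc} with $U\Gamma H\neq0$ are locally exactly the coframes \eqref{areal} with $C$ given by \eqref{solC}. The functions $U(r,Y)$, $\Gamma(r,Y)$ and $C_0(r)$ are arbitrary, subject to $U\Gamma HC\neq0$.
\end{theorem}

\section{New solutions}\label{new}

\subsection{Case 1: power law lapse}\label{power}

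Take $n=2$, $\lambda=0$ and $F=Y^s$ in Theorem \ref{t1}. Equation \eqref{finite} becomes
\begin{equation}\label{trinomial}
Y^{2s}-(2s+1)\frac{W^2}{Y^2}+2\dot W=0 .
\end{equation}
For $s>0$ and $W\neq0$ the left side has positive $Y$-derivative and runs from $-\infty$ to $\infty$. There is then exactly one positive root, and it is simple. For $s=1$ the potentials are
\begin{equation}\label{s1}
A=Y=\left(\sqrt{\dot W^2+3W^2}-\dot W\right)^{1/2},\qquad B=\frac{Y^2Y'}{W-Y\dot Y},
\end{equation}
where $W(t,r)\neq0$ is restricted only by \eqref{open}.

\subsection{Case 2: shear-free and expansion-free stars}

The shear is proportional to $b-U/Y$ and the expansion is $b+nU/Y$. The condition $b=jU/Y$ with constant $j$ means that $B/Y^j$ depends on $r$ alone. After relabelling the shells we have $B=Y^j$. Since $B$ is free in Theorem \ref{t2}, \emph{all shear-free solutions with $H\neq0$ are given by \eqref{solN} with $B=Y$, and all expansion-free ones by \eqref{solN} with $B=Y^{-n}$.} In both classes $Y(v,r)$ remains arbitrary.

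For an elementary shear-free family take $n=2$, $\lambda=0$ and $B=Y=\alpha(v)e^{h(v)r}$, with $\alpha,h>0$. Put $\nu=(3h^2-1)/(2h)$ and $c=\partial_v\ln(\alpha^2h)$. Then \eqref{linN} reads $(N/Y)_r+\nu N/Y=c+2h_vr$. For $\nu\neq0$ we obtain
\begin{equation}
H=h(v),\qquad N=Y\left(\frac{c+2h_vr}{\nu}-\frac{2h_v}{\nu^2}+N_1(v)e^{-\nu r}\right),
\end{equation}
with $N_1$ arbitrary.

\subsection{Case 3: Euclidean stars and $A=\dot Y$}

The Euclidean condition $B=Y'$ \cite{herrera} is $\Gamma=1$. By Theorem \ref{t3}, \emph{all Euclidean solutions with $UH\neq0$ are given by \eqref{areal} and \eqref{solC} with $U(r,Y)$ arbitrary and}
\begin{equation}\label{euclid}
L=\frac{1}{1+U}\left(UU_Y+\frac{(n-1)U^2}{2Y}-\frac{Y\lambda}{n}\right).
\end{equation}
The condition $A=\dot Y$ is $U=1$. In this class $\Gamma(r,Y)$ is arbitrary and
\begin{equation}\label{cat2}
C=C_0(r)\exp\int\frac{2Y\Gamma_Y+V+(n-1)(1-\Gamma^2)}{2Y\Gamma(1+\Gamma)}\,dY .
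\end{equation}

The excluded cases are easily settled. If $H\equiv0$ on an open set, then \eqref{bc} gives $V\equiv0$. If $U\equiv1$ and $\Gamma\equiv0$, then $\theta^0=dY$ and $a=0$, so $V\equiv1-n$. Neither identity can hold while $Y$ varies along the flow lines. There remains $\Gamma\equiv1$, $U\equiv0$. Here we may take $Y=r$ and $B=1$, and \eqref{bc} gives $A=A_0(t)\exp(-\int r\lambda\,dr/n)$.

\subsection{Case 4: linear equation of state}

Let $Q=0$ and impose
\begin{equation}\label{eos}
p_\parallel=k\mu-p_0
\end{equation}
with constants $k$ and $p_0$. This includes the bag model. It is a second nonlinear equation for the potentials, to be solved together with \eqref{bc}. Since $H\equiv0$ would force $V=0$ and hence constant $Y$, we assume $H\neq0$.

Put $\epsilon=\mu-p_\parallel$ and $Z=H^2$. When $p_\parallel=q=p$, substituting \eqref{coframe} in \eqref{dm} and \eqref{domega} gives
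\begin{subequations}\label{pair}
\begin{eqnarray}
\frac{n}{Y^n}\,dm&=&\frac\epsilon2\left(1+\frac fZ\right)dY-\left(\epsilon\,\frac{Z^2-f^2}{4Z}+pZ\right)\omega,\label{paira}\\
d\omega&=&\frac{Y\epsilon}{nZ}\,dY\wedge\omega .\label{pairb}
\end{eqnarray}
\end{subequations}
Conversely, suppose that $m$, $Z>0$, $\epsilon$, $p$ and $\omega$ satisfy \eqref{pair}, with $f$ given by \eqref{mass} and $dY\wedge\omega\neq0$. The coframe \eqref{coframe} with $H=\pm\sqrt Z$ then has mass $m$ and horizon function $H$. By the uniqueness noted after \eqref{domega}, its matter variables are $\mu=\epsilon+p$ and $p_\parallel=q=p$. It is therefore enough to solve \eqref{pair}.

For $k\neq1$, equation \eqref{eos} reads $p=\kappa\epsilon-\beta$, where $\kappa=k/(1-k)$ and $\beta=p_0/(1-k)$. With
\begin{equation}\label{D}
\gamma=1+4\kappa,\qquad D=\frac{\gamma Z^2-f^2}{4Z}=U\Gamma+\kappa H^2,
\end{equation}
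equation \eqref{paira} becomes
\begin{equation}\label{dm2}
\frac{n}{Y^n}\,dm=\epsilon\left(\frac{Z+f}{2Z}\,dY-D\omega\right)+\beta Z\omega .
\end{equation}

\subsubsection{$k\neq1$ and $D\neq0$}

The one-form multiplying $\epsilon$ in \eqref{dm2} has an integrating factor, so we can write it as $DS\,d\xi$. Then $(Y,\xi)$ are coordinates, $S\neq0$, and
\begin{equation}\label{omega}
\omega=P\,dY-S\,d\xi,\qquad P=\frac{Z+f}{2ZD}.
\end{equation}
The $dY$ component of \eqref{dm2} is $nm_Y=\beta Y^nZP$, that is,
\begin{equation}\label{quadratic}
n\,m_Y\left(\gamma Z^2-f^2\right)=2\beta Y^nZ(Z+f).
\end{equation}
The $d\xi$ component gives
\begin{equation}\label{eps}
\epsilon=\frac1D\left(\frac{n\,m_\xi}{Y^nS}+\beta Z\right).
\end{equation}
Equation \eqref{pairb} reads $S_Y+P_\xi=Y\epsilon S/(nZ)$. By \eqref{eps} it is linear in $S$:
\begin{equation}\label{linS}
S_Y-\frac{\beta Y}{nD}\,S=\frac{m_\xi}{Y^{n-1}ZD}-P_\xi .
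\end{equation}
Its solution is
\begin{equation}\label{solS}
S=\frac1J\left[S_0(\xi)+\int J\left(\frac{m_\xi}{Y^{n-1}ZD}-P_\xi\right)dY\right],\qquad
J=\exp\left(-\int\frac{\beta Y}{nD}\,dY\right).
\end{equation}
All components of \eqref{pair} have now been used, and we have the following result.

\begin{theorem}\label{t4}
Let $Q=0$ and $k\neq1$. The solutions of \eqref{bc} and \eqref{eos} with $HD\neq0$ are locally exactly those given by \eqref{coframe}, \eqref{omega} and \eqref{solS}. Here $m(Y,\xi)$ and $Z(Y,\xi)>0$ satisfy \eqref{quadratic}, $S_0$ is arbitrary, and $DS\neq0$. The matter variables are $p_\parallel=q=\kappa\epsilon-\beta$ and $\mu=\epsilon+p_\parallel$, with $\epsilon$ given by \eqref{eps}.
\end{theorem}

Condition \eqref{quadratic} needs no integration. If $p_0\neq0$ we choose $m(Y,\xi)$ and solve a quadratic equation for $Z$. For example, suppose that $\beta$, $\gamma$ and $f$ are positive and $n\gamma m_Y>2\beta Y^n$. The product of the roots is then negative, so one root is positive, and \eqref{quadratic} shows that it has $D>0$.

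If $p_0=0$, then \eqref{quadratic} says that $m=m(\xi)$. Where $\mu\neq0$, equation \eqref{eps} allows us to take $\xi=m$. These are the mass--area coordinates of Ori \cite{ori}. The horizon function $H(Y,m)$ is now arbitrary, and a single quadrature remains:
\begin{equation}\label{one}
S=S_0(m)+\int\left(\frac{1}{Y^{n-1}ZD}-P_m\right)dY,\qquad \mu=\frac{n}{(1-k)Y^nDS}.
\end{equation}
From \eqref{coframe} we have $\theta^1=(\kappa H/D)\,dY+US\,dm$. For $kU\neq0$, a curve $Y=R(m)$ with $R_m\neq0$ is therefore a flow line exactly when
\begin{equation}
S=-\frac{\kappa HR_m}{UD}\qquad\mbox{on }Y=R(m).
\end{equation}
This fixes $S_0$. Thus the relation between the mass and radius of the stellar surface can be prescribed along with $H$.

As an example take $n=2$, $\Lambda=0$, $Y>2m$ and $U=-w\Gamma$, with constant $0<w<1$. Suppose that $\delta=\kappa(1-w)^2-w\neq0$. Then
\[
Z=\frac{1-w}{1+w}\,f,\qquad D=\frac{\delta f}{1-w^2},\qquad P=\frac{1+w}{\delta f},
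\]
and the integrand in \eqref{one} is $-(1-w^2)/(\delta Yf^2)$. We obtain the contracting family
\begin{subequations}
\begin{eqnarray}
\omega&=&\frac{1+w}{\delta}\left(\frac{dY}{f}-(1-w)\Psi\,dm\right),\\
\Psi&=&\Psi_0(m)-\ln(Y-2m)+\frac{2m}{Y-2m},\\
\mu&=&\frac{2}{(1-k)\,Y(Y-2m)\,\Psi},\qquad p_\parallel=q=k\mu,
\end{eqnarray}
\end{subequations}
where $\Psi_0$ is arbitrary.

\subsubsection{$k=1$ or $D\equiv0$}

In the remaining cases we write $\omega=\chi\,dv$ and use the coordinates $(v,Y)$. The $dY$ component of \eqref{paira} and equation \eqref{pairb} become
\begin{equation}\label{rest}
2n\,m_Y=\epsilon Y^n\left(1+\frac fZ\right),\qquad \chi=\chi_0(v)\exp\int\frac{Y\epsilon}{nZ}\,dY .
\end{equation}

If $k=1$, then $\epsilon=p_0$. Any $m$ and $Z>0$ obeying the first relation give a solution, since the $dv$ component of \eqref{paira} only defines $p$. That relation is algebraic in $Z$. For $p_0=0$ it gives $m=m(v)$, and the metric is Vaidya's.

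If $D\equiv0$ and $\beta=0$, then \eqref{dm2} gives $m=m(Y)$. The solutions are given by \eqref{rest} together with the algebraic condition $\gamma Z^2=f^2$.

Finally let $D\equiv0$ and $\beta\neq0$. The $dv$ component of \eqref{dm2} is $nm_v=\beta Y^nZ\chi\neq0$. This excludes $f\equiv0$, so $\gamma\neq0$ and $Z=c_0f$ with a constant $c_0\neq0$.

The function $\epsilon$ cannot be constant on an open set. If it were, \eqref{rest} would give $f=1-2m_0(v)Y^{1-n}-c_1Y^2$ with constant $c_1$. The condition $m_{vY}=0$ would then give $nf+Yf_Y=-\epsilon Y^2/(nc_0)$. This is impossible, because the left side has the term $n$ independent of $Y$.

Now put $\epsilon_0=4\beta/\gamma$. Keeping $\omega$ and $f$ fixed, make the invertible substitution
\begin{equation}\label{dual}
\tilde\epsilon=\epsilon-\epsilon_0,\qquad \tilde Z=\frac{\tilde\epsilon}{\epsilon}\,Z,\qquad \tilde\beta=-\beta,\qquad \tilde\Lambda=\Lambda+\frac{\epsilon_0}{2}.
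\end{equation}
It leaves $\epsilon/Z$ and $(\gamma\epsilon-4\beta)Z$ unchanged, and by \eqref{mass} it lowers $nY^{-n}dm$ by $\epsilon_0\,dY/2$. Hence it preserves \eqref{dm2} and \eqref{pairb}. On the dense open set where $\epsilon\neq0,\epsilon_0/2,\epsilon_0$ we have $0\neq\tilde Z^2\neq Z^2$, so $\tilde D\neq0$. The steps \eqref{omega}--\eqref{solS} do not use the sign of $Z$, so they give these solutions in the new variables. Conversely, any solution in the new variables that returns to $Z>0$ solves the original problem. This completes the integration for all $k$ and $p_0$.

\section{The centre}\label{centre}

Exact radiating solutions are often singular at the centre and are then used as envelopes \cite{zitha}. There is a general obstruction behind this.

Suppose that the metric, the fluid velocity and the fluid stress tensor $T$ are smooth across a regular centre. Follow a diameter orthogonal to the flow, with unit tangent $X$ and signed proper length $x$. A rotation that reverses the diameter shows that $T(X,X)$ is even in $x$ and $-T(e_0,X)$ is odd. For $x>0$ these functions are $p_\parallel$ and $q$. If they agree there, both Taylor series at $x=0$ vanish. In a connected analytic interior it follows that $p_\parallel=q=0$ everywhere.

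Smooth solutions can nevertheless radiate. Take $n=2$, $\lambda=0$, and the domain $0<r\leq\frac12$, $r\leq Y\leq2r$. Let $\phi(r)$ be smooth, zero for $r\leq\frac14$ and positive for $r>\frac14$. In Theorem \ref{t3} choose
\begin{equation}
\Gamma=1,\qquad U=-\sqrt{\frac{2m}{Y}},\qquad m=\frac{r^3}{2}+\eta\,\phi(r)\,Y,\qquad C\big|_{Y=r}=-\frac1r,
\end{equation}
where $\eta\geq0$ is a constant. Then \eqref{euclid} gives $L=m_Y/(YH)$.

For $\eta=0$ we get $C=-Y^{3/2}r^{-5/2}$. This is the contracting flat Friedmann dust model with scale factor $Y/r$, and it has $H\geq\frac12$ and $\mu=3r^3/Y^3\geq\frac38$. For $\eta>0$ nothing changes in $r\leq\frac14$, so the centre stays regular. The rest of the domain has compact closure, on which \eqref{solC} depends smoothly on $\eta$. For small $\eta$ we therefore have $C\neq0$ and $H>0$, and the frame components of $T$ differ from those of the dust by $O(\eta)$. Dust of positive density satisfies the dominant and strong energy conditions strictly, so both conditions persist. Finally, \eqref{dm} gives $Um_Y=-\frac12Y^2qH$, that is,
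\begin{equation}
q=\frac{2\eta\,\phi\,|U|}{Y^2H}.
\end{equation}
This is nonnegative, and it is positive on the surface $r=\frac12$. We have shown the following.

\begin{theorem}\label{t5}
If \eqref{bc} holds throughout a connected interior that is analytic, including at a regular centre, then $q\equiv0$. In four dimensions there are smooth Euclidean solutions of \eqref{bc}, on a finite time interval, that have a regular centre, obey the dominant and strong energy conditions, and have $q\geq0$ with $q>0$ at the surface.
\end{theorem}

A nonzero central pressure requires $p_\parallel\neq q$ inside the star. Our formulas cover this as well. By \eqref{identity}, prescribing $p_\parallel-q=\Delta$ replaces $V$ in \eqref{bc} by $V+2Y^2\Delta/n$, and the proofs of Theorems \ref{t1}--\ref{t3} use no property of $V$. Let $\Delta$ be any function of the coordinates that vanishes on $\Sigma$. Under their stated inequalities, those theorems then give every interior that satisfies the junction condition on $\Sigma$. Ivanov \cite{ivo2} used a function vanishing on $\Sigma$ for a similar purpose in the geodesic case.

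\section{Recovering known results}\label{known}

In this section $n=2$ and $\lambda=0$. For $s=0$ the motion is geodesic, and \eqref{trinomial} gives
\begin{equation}
Y^2=\frac{W^2}{2\dot W+1}.
\end{equation}
This is Ivanov's solution \cite{ivo2}, which is the case $F=1$ of Theorem \ref{t1}.

Three of the four families in Sect.~V of \cite{mtmn} have $A=\alpha(t)Y^s$, with $s=-\frac12$, $-1$ and $1$. The factor $\alpha$ is removed by a change of $t$. For $s=-\frac12$ and $s=-1$, equation \eqref{trinomial} gives respectively
\begin{equation}
Y=-\frac{1}{2\dot W},\qquad Y^2=-\frac{1+W^2}{2\dot W}.
\end{equation}
In these two cases a coefficient of the Riccati equation for $H$ vanishes, as in \cite{ivo1}. The case $s=1$ is \eqref{s1}. The symmetry reduction of \cite{mtmn} restricts $W$ to a function of the similarity variable times a function of $t$, whereas here $W(t,r)$ is arbitrary. The fourth family has $\dot Y=0$ and $Y'\neq0$, so it also falls under Theorem \ref{t1}.

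The three categories that \cite{mtmn} treats without the horizon function are $\Gamma=1$, $U=1$ and $\Gamma=U=1$. The first two are solved in general by \eqref{euclid} and \eqref{cat2}. In the second, a separable $Y$ makes $C=Y'$ proportional to $Y$ at fixed $r$. Then $L=1/Y$, or $2Y\Gamma_Y=3\Gamma^2+2\Gamma-2$. This is solved by
\begin{equation}
\frac{B}{Y'}=\frac1\Gamma=\frac{1-\sqrt7}{2}+\frac{\sqrt7}{1+g(r)Y^{\sqrt7}},
\end{equation}
with $g$ arbitrary, in agreement with \cite{mtmn}. In the third category $C=C_0(r)Y^{1/4}$ and $\theta^0=Y^{1/4}\,d\left(\frac43Y^{3/4}-\int C_0\,dr\right)$. So $Y^{3/4}$ is the sum of a function of $t$ and a function of $r$, again as found there.

Finally, for $k=p_0=0$ the radial pressure and heat flux vanish, and the mass is comoving. This is the class that Magli \cite{magli} integrated in mass--area coordinates, following Ori \cite{ori}. Theorem \ref{t4} extends that integration to radiating matter, for which the mass is no longer conserved along the flow.

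\section{Discussion}\label{discussion}

The boundary condition of a radiating star can be solved without assumptions on the acceleration, expansion or shear, and without a symmetry reduction. Theorem \ref{t1} gives the potentials in the usual comoving coordinates from two generating functions and one finite equation. Theorems \ref{t2}--\ref{t4} show that the problem remains solvable by quadratures when one of the common further conditions is imposed. The shear-free, expansion-free and Euclidean classes, and the class with a linear equation of state, each keep an arbitrary function of two variables.

These results have limits. The descriptions are local, and the root of \eqref{finite} is in general implicit. Theorems \ref{t2}--\ref{t4} give the metric and the velocity in nondiagonal coordinates; a transformation to \eqref{metric} exists but need not be elementary. The tangential pressure is determined by the field equations, and we have not imposed isotropy. The equation of state has been treated only when it is linear and the matter is neutral.

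The transformation to \eqref{metric} is not needed for physical applications. In four dimensions the surface redshift is $1/H-1$ and the luminosity at infinity is $\frac12qY^2H^2$ \cite{ivo1}, and both can be read off in each of our coordinate systems. For $p_\parallel=k\mu$ the free data are $H$ and the mass--radius relation of the surface. A model can therefore be built from a prescribed history of the surface redshift, mass and radius.

\end{document}
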